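\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,mathrsfs}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\per}{per}
\def\lotimes{\otimes^{\mathrm{L}}}
\def\A{\mathscr{A}}
\def\B{\mathscr{B}}
\def\C{\mathscr{C}}
\def\D{\mathscr{D}}
\def\F{\mathscr{F}}
\def\T{\mathscr{T}}
\def\Z{\mathbb{Z}}
\def\rH{\mathrm{H}}
\def\op{\mathrm{op}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

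\title[Morita theorem for hereditary Calabi-Yau categories]{A short proof of the Morita theorem for hereditary Calabi-Yau categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Hanihara's Morita theorem, which describes an algebraic $d$-Calabi-Yau triangulated category with a $d$-cluster tilting object $T$ as an orbit category $\D^b(\md H)/\tau^{-1/(d-1)}[1]$ when $H=\End(T\oplus\cdots\oplus T[-(d-2)])$ is a hereditary algebra of infinite type with separable semisimple quotient. The equivalence is induced by one tensor functor, and the root of $\tau$ by a reflection. We need neither formality of dg algebras nor a presentation of the category as a Verdier quotient. The same argument applies when $H$ has Dynkin components.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $k$ be a field and $D=\Hom_k(-,k)$. A $\Hom$-finite triangulated category $\T$ over $k$ is {\it $d$-Calabi-Yau} ($d$-CY) when it admits bifunctorial isomorphisms $\T(A,B)\simeq D\T(B,A[d])$. An object $T$ of such a category is {\it $d$-cluster tilting} when
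\[ \add T=\{A\in\T\mid \T(T,A[i])=0 \text{ for } 0<i<d\}. \]
The standard examples come from the orbit categories $\D^b(\md H)/\tau^{-1}[d-1]$ of hereditary algebras \cite{BMRRT,Ke05}, and a Morita theorem asks to rebuild $\T$ in such a form from $T$. Keller--Reiten \cite{KR} did so when $\End_\T(T)$ is hereditary and $\T(T,T[-i])=0$ for $0<i<d-1$. Keller--Murfet--Van den Bergh \cite{KMV} treated the case $d=3$ and $\End_\T(T)=k$, where a negative extension survives and a square root of $\tau$ appears. The general statement is due to Hanihara. In it $J_H$ is the radical of $H$, and {\it $1$-representation infinite} means hereditary with no block of finite representation type.

\begin{Thm}[{\cite[1.2, 4.13]{Ha1}}]\label{known}
Let $T$ be a $d$-cluster tilting object of an algebraic $d$-CY triangulated category $\T$, where $d\geq2$, and put
\[ X=T\oplus T[-1]\oplus\cdots\oplus T[-(d-2)],\qquad H=\End_\T(X),\qquad U=\T(X,X[-1]). \]
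If $H$ is $1$-representation infinite and $H/J_H$ is separable over $k$, then $U^{\lotimes_H(d-1)}\simeq\Ext^1_H(DH,H)$ as bimodules, and $\T$ is triangle equivalent to $\D^b(\md H)/-\lotimes_HU[1]$.
\end{Thm}

Thus $-\lotimes_HU$ is a $(d-1)$-st root of $\tau^{-1}$, and the orbit category is written $\D^b(\md H)/\tau^{-1/(d-1)}[1]$. Our purpose is to give a simpler proof of \ref{known}. The representation type plays no role in it until the last lines, so we obtain the following slightly stronger result.

\begin{Thm}[=\ref{root}]\label{main}
In the notation of \ref{known}, assume only that $H$ is hereditary and $H/J_H$ is separable over $k$. Then there is a two-sided tilting complex $W$ over $H$ such that
\[ W^{\lotimes_H(d-1)}\simeq\RHom_H(DH,H)[1] \quad\text{and}\quad \T\simeq\D^b(\md H)/-\lotimes_HW[1]. \]
If $H$ is $1$-representation infinite, then $W\simeq U$ and $\RHom_H(DH,H)[1]\simeq\Ext^1_H(DH,H)$.
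\end{Thm}

Let us compare the methods. The proof in \cite{Ha1} first establishes stable equivalences between $\T$ and $\md H$, and uses them to identify $\bigoplus_{i\geq0}\T(X,X[-i])$ with the tensor algebra of $U$. It then bounds the bimodule projective dimension of this algebra, and deduces from Kadeishvili's criterion that the truncated dg endomorphism algebra $\Pi$ of $X$ is formal. A separate realization theorem gives $\T\simeq\per\Pi/\D^b(\Pi)$, and results of Keller and Amiot \cite{Ke05,Am} turn this quotient into an orbit category. General realization theorems have since been proved by Tomonaga \cite{To} and Hanihara \cite{Ha3}. They express $\T$ through a truncated dg endomorphism algebra, which for \ref{known} one still has to determine.

We use none of these steps, and never compute a dg endomorphism algebra. Instead we regard $X$ as a bimodule and study the functor $L=-\lotimes_HX\colon\D^b(\md H)\to\T$. This strategy is Van den Bergh's, from his appendix to \cite{KR}, and it is also the one followed in \cite[Section 3]{KMV}. Two points make it work for arbitrary $d$ and $H$.
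\begin{itemize}
\item An elementary remark on injectivity, ($*$) below, shows that $\T(X,L-)$ is the identity on $\md H$ and that $L$ is dense.
\item The root need not be known in advance, as it is in \cite{KMV}. We lift $X[-1]$ along $L$ to a tilting complex $W$ and transport the action of $H$ from $X[-1]$ to $W$. The compatibility of $W$ with $L$ then holds by construction, and Serre duality shows that $W$ is a root.
\end{itemize}
The complex $W$ is a reflection in the sense of \cite{APR}; for the relation between reflections and roots of $\tau$ see \cite{KMV,Ha2}. The fundamental domain we use is modelled on that of \cite{BMRRT}.

\subsection*{Conventions}
Modules are right modules, $\otimes$ means $\otimes_k$, and $\rH^n$ denotes cohomology. As usual in this subject, $\T$ is essentially small and idempotent complete. Being algebraic, it is then equivalent to $\per\B\subset\D(\B)$ for a small dg category $\B$ \cite[3.8]{Ke06}.

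For a hereditary algebra $H$ we write $\Hom$ for morphisms in $\D^b(\md H)$, and we use the following standard facts \cite{Hap}. Each complex is the sum of its shifted cohomology modules. The Serre functor is $\nu=-\lotimes_HDH$, the inverse of the bimodule $DH$ is $\RHom_H(DH,H)$, and $\tau=\nu[-1]$. The functor $\tau^{-1}$ takes indecomposable non-injective modules to modules.

\section{Bimodules and orbit categories}
This section contains the two general lemmas that we need on dg modules. Both are known in essence, and we include their short proofs. Let $\B$ be a small dg category, and let $H$ be a finite dimensional hereditary algebra such that $S=H/J_H$ is separable over $k$.

As $S^e$ is semisimple, every simple module over $H^e=H^\op\otimes H$ is a direct summand of $\Hom_k(S,S)$. Since $\Ext^2_{H^e}(H,\Hom_k(S,S))=\Ext^2_H(S,S)=0$, the kernel $\Omega$ in the exact sequence
\begin{equation}\label{omega}
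0\to\Omega\to H\otimes H\to H\to0
\end{equation}
is a projective bimodule. Tensoring \eqref{omega} with an arbitrary bimodule shows that $H^e$ has global dimension at most $2$. We make no other use of separability.

An {\it action} on $Y\in\D(\B)$ is an algebra homomorphism $H\to\End_{\D(\B)}(Y)$, and a morphism is {\it equivariant} if it commutes with the actions. Each object of the derived category $\D(H^\op\otimes\B)$ of dg bimodules has an underlying object in $\D(\B)$, which carries an action. The next lemma is a version of \cite[A.2.1, A.2.2]{KR}; see also \cite{RV}.

\begin{Lem}\label{lift}
\begin{enumerate}
\item Every object of $\D(\B)$ with an action is equivariantly isomorphic to the underlying object of a bimodule.
\item Every equivariant morphism between the underlying objects of two bimodules lifts to $\D(H^\op\otimes\B)$. In particular, an equivariant isomorphism lifts to an isomorphism.
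\end{enumerate}
\end{Lem}
\begin{proof}
(1) Let $Y$ be an object with an action. Idempotents split in $\D(\B)$, so $H\mapsto Y$ extends to an additive functor $-\otimes_HY\colon\proj H\to\D(\B)$. The algebra $\End_{H^e}(H\otimes H)$ acts on $H\otimes Y\in\D(H^\op\otimes\B)$, through right multiplication on $H$ and the action on $Y$. Hence $H\otimes H\mapsto H\otimes Y$ extends in the same way to a functor $\proj H^e\to\D(H^\op\otimes\B)$. The object underlying its value at $E$ is $E\otimes_HY$, with the action given by left multiplication on $E$, because this holds naturally for $E=H\otimes H$.

Apply this functor to $\Omega\to H\otimes H$ and let $\widetilde Y$ be the cone. Since \eqref{omega} splits as a sequence of right modules, the underlying morphism $\Omega\otimes_HY\to H\otimes Y$ is a split monomorphism with cokernel $H\otimes_HY=Y$. Thus $H\otimes Y\to\widetilde Y$ and $H\otimes Y\to Y$ are cokernels of the same morphism in $\D(\B)$. Both are equivariant, hence so is the resulting isomorphism $\widetilde Y\simeq Y$.

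(2) Let $Y,Z$ be bimodules. For $E\in\proj H^e$ there is a natural isomorphism
\[ \Hom_{\D(H^\op\otimes\B)}(E\otimes_HY,Z)\simeq\Hom_{H^e}(E,\Hom_{\D(\B)}(Y,Z)), \]
which for $E=H\otimes H$ is the adjunction. If $f\colon Y\to Z$ is equivariant, the map $a\otimes b\mapsto afb$ vanishes on $\Omega$. The corresponding morphism $H\otimes Y\to Z$ therefore factors through the cone $Y$ of $\Omega\otimes_HY\to H\otimes Y$, and this factorization lifts $f$.
\end{proof}

We next recall the triangulated hull of an orbit category \cite[Section 5]{Ke05}. Let $\A$ be the dg category of bounded complexes over $\proj H$. Let $V$ be a bounded complex over $\proj H^e$ such that the dg functor $G=-\otimes_HV\colon\A\to\A$ induces an autoequivalence of $\rH^0\A=\D^b(\md H)$. The dg orbit category $\A/G$ has the objects of $\A$ and the morphism complexes
\[ (\A/G)(M,N)=\colim_{p\geq0}\,\bigoplus_{n\geq0}\A(G^nM,G^pN), \]
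with transition maps given by $G$. Put $\C=\per(\A/G)$. The canonical triangle functor $\pi\colon\D^b(\md H)\to\C$ satisfies $\pi G\simeq\pi$ and $\C=\thick\pi H$, and
\begin{equation}\label{orbit}
\C(\pi M,\pi N)=\bigoplus_{n\in\Z}\Hom(M,G^nN),
\end{equation}
where $\pi$ is the inclusion of the summand $n=0$. So the orbit category $\D^b(\md H)/G$ is the full subcategory of $\C$ on the objects $\pi M$. If $\pi$ is dense, it is equivalent to $\C$, and this defines its canonical triangulated structure.

We need only the existence part of the universal property of $\C$ \cite[Section 9]{Ke05}, \cite{FKQ}.

\begin{Lem}\label{descent}
Let $X\in\D(H^\op\otimes\B)$ satisfy $X\simeq V\otimes_HX$, and put $L=-\lotimes_HX$. Then there is a triangle functor $\overline L\colon\C\to\D(\B)$ with $\overline L\pi\simeq L$.
\end{Lem}
\begin{proof}
We may take $X$ cofibrant, so that the isomorphism is given by a quasi-isomorphism of dg bimodules $X\to V\otimes_HX$. View $L=-\otimes_HX$ as a dg functor on $\A$. We get quasi-isomorphisms $LM\to LGM$ which are natural in $M\in\A$. Put
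\[ L_\infty M=\colim\,(LM\to LGM\to LG^2M\to\cdots). \]
For $f\in\A(G^nM,G^pN)$, naturality shows that the maps $LG^qf$, $q\geq0$, define a map $L_\infty M\to L_\infty N$, and $f$ and $Gf$ define the same one. This respects differentials and composition, so $L_\infty$ is a dg functor from $\A/G$ to dg $\B$-modules, that is, a bimodule. As $LM\to L_\infty M$ is a natural quasi-isomorphism, we can take $\overline L=-\lotimes_{\A/G}L_\infty$.
\end{proof}

\section{Proof of the main theorem}
Let $d\geq2$, let $\T=\per\B$ be $d$-CY with a $d$-cluster tilting object $T$, and put $X=T\oplus\cdots\oplus T[-(d-2)]$. We assume that $H=\End_\T(X)$ is hereditary and that $H/J_H$ is separable over $k$. By \ref{lift}(1) we may regard $X$, with its tautological action, as an $(H,\B)$-bimodule. We then have functors
\[ L=-\lotimes_HX\colon\D^b(\md H)\to\T,\qquad F=\T(X,-)\colon\T\to\md H, \]
which restrict to mutually inverse equivalences between $\proj H$ and $\add X$. Applying $L$ to morphisms gives a natural $H$-linear map
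\[ \eta_N\colon\rH^0N=\Hom(H,N)\to\T(X,LN)=FLN. \]

The plan is as follows. We show in \ref{domain} that $\eta$ is bijective on a subcategory $\F$ whose image under $L$ exhausts $\T$. This lets us lift $[d]$ along $L$ to the Serre functor (\ref{serre}), and then $[-1]$ to a root $-\lotimes_HW$ of $\tau^{-1}$ (\ref{AR}). Finally, the orbit of each indecomposable under $-\lotimes_HW[1]$ meets $\F$, so that full faithfulness on the orbit category reduces to the bijectivity of $\eta$.

\subsection{Lifting objects}
Put $P_i=F(T[-i])$ for $0\leq i\leq d-2$, and write $H=P\oplus Q$ with $P=P_0$ and $Q=P_1\oplus\cdots\oplus P_{d-2}$. Since $T$ is $d$-cluster tilting, we have
\begin{equation}\label{van}
\T(T[-(d-1)],X)=0,\qquad \Hom(Q,P)=0,\qquad FA=0\iff A\in\add T[1].
\end{equation}
Let $\F\subset\D^b(\md H)$ consist of the objects $M\oplus P'[1]$ with $M\in\md H$ and $P'\in\add P$. The proof of (2) below passes through the existence of two-term resolutions by $\add X$, which was obtained in \cite[4.1]{Ha1} by induction on $d$.

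\begin{Prop}\label{domain}
\begin{enumerate}
\item The map $\eta_N$ is bijective for every $N\in\F$.
\item Every object of $\T$ is isomorphic to $LN$ for some $N\in\F$.
\end{enumerate}
\end{Prop}
\begin{proof}
Both parts rest on the following remark.
\begin{itemize}
\item[($*$)] If $g\colon X'\to B$ is a morphism with $X'\in\add X$ and $Fg$ is injective, then $F(g[1])$ is injective.
\end{itemize}
Indeed, $F(g[1])=\T(X[-1],g)$, while $X[-1]\in\add(X\oplus T[-(d-1)])$ and $\T(T[-(d-1)],X')=0$.

(1) For $N\in\add P[1]$ both sides vanish, since $LN\in\add T[1]$. For a module $N$, take a projective resolution $0\to R_1\xrightarrow{p}R_0\to N\to0$. The map $FLp$ is injective, hence so is $F(Lp[1])$ by ($*$). The triangle $LR_1\to LR_0\to LN\to LR_1[1]$ thus gives an exact sequence $FLR_1\to FLR_0\to FLN\to0$. As $\eta$ is bijective on projectives, it is bijective at $N$.

(2) Given $A\in\T$, choose a triangle
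\[ X_0\xrightarrow{f}A\to B\to X_0[1] \]
with $X_0\in\add X$ and $Ff$ surjective. Then $FB$ embeds in $F(X_0[1])$, which is projective because $X[1]\in\add(X\oplus T[1])$. So $FB$ is projective, and there is a triangle
\[ C\xrightarrow{h}X_1\xrightarrow{g}B\to C[1] \]
with $X_1\in\add X$ and $Fg$ bijective. By ($*$) we get $F(C[1])=0$, that is, $C\in\add T$. Now $h$ is a morphism in $\add X$ with $Fh=0$, so $h=0$ and $B\simeq X_1\oplus C[1]$. Moreover $\T(T[-(d-2)],B)$ embeds in $\T(T[-(d-2)],X_0[1])=0$, so $X_1$ has no non-zero summand in $\add T[-(d-2)]$. It follows that $B[-1]\in\add X$.

Hence $A$ is a cone of $Lp$ for a morphism $p$ in $\proj H$, and
\[ A\simeq L(\cone p)\simeq L(\Coker p)\oplus L(\Ker p)[1]. \]
As $\Ker p$ is projective, the last summand lies in $\add X[1]\subset\add(X\oplus T[1])$. It is therefore the image of an object of $\add(H\oplus P[1])\subset\F$.
\end{proof}

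The CY property is used only in the next statement.

\begin{Prop}\label{serre}
We have $DH\lotimes_HX\simeq X[d]$ in $\D(H^\op\otimes\B)$. In particular $L\circ\tau^{-1}\simeq[-(d-1)]\circ L$.
\end{Prop}
\begin{proof}
Since $\T(T[1],X[d])=0$ by \eqref{van}, the object $X[d]$ has no non-zero summand in $\add T[1]$. So $X[d]\simeq LM$ for a module $M$ by \ref{domain}(2). Serre duality gives a bimodule isomorphism $s\colon DH\to F(X[d])$. By \ref{domain}(1) we have $M\simeq DH$, and we can choose an isomorphism $f\colon L(DH)\to X[d]$ with $Ff\circ\eta_{DH}=s$. Then $Ff$ commutes with the left actions of $H$, because $s$ and the bijection $\eta_{DH}$ do.

Under $\T(A,X[d])\simeq DFA$, a morphism $u\colon A\to X[d]$ corresponds to $t\circ Fu$, where $t$ is the linear form corresponding to $1_{X[d]}$. Thus $Fu=0$ implies $u=0$. Hence $f$ is equivariant, and \ref{lift}(2) applies.
\end{proof}

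\subsection{The root of the AR translation}
Put $P_{d-1}=\tau^{-1}P$ and
\[ W=P_1\oplus\cdots\oplus P_{d-1}=Q\oplus\tau^{-1}P\in\D^b(\md H). \]
By \ref{serre} we have $LP_i\simeq T[-i]$ also for $i=d-1$. Summing these isomorphisms over $1\leq i\leq d-1$, we fix an isomorphism $LW\simeq X[-1]$. We will use Serre duality in $\D^b(\md H)$ in the form
\begin{equation}\label{dual}
\Hom(\tau^{-1}P,N)\simeq D\Hom(N,P[1]).
\end{equation}

\begin{Lem}\label{refl}
\begin{enumerate}
\item We have $W\in\F$, and $\Hom(W,W[n])=0$ for $n\neq0$.
\item The functor $L$ induces an isomorphism $\End(W)\to\End_\T(X[-1])$.
\item If $M$ is a non-zero module with $\Hom(W,M)=0$, then $M\in\add P$ and $\Hom(W,M[1])\neq0$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Let $P'$ be an indecomposable summand of $P$. Then $\tau^{-1}P'$ is a module unless $P'=\nu P''$ for an indecomposable projective $P''$. In that case $\tau^{-1}P'=P''[1]$, and $\Hom(P'',P)\neq0$ forces $P''\in\add P$. So $W\in\F$.

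Together with $\Hom(Q,P)=0$, this gives $\Hom(Q,W[n])=0$ for $n\neq0$. By \eqref{dual} we have $\Hom(\tau^{-1}P,Q[n])=0$ for all $n$. Finally $\Hom(\tau^{-1}P,\tau^{-1}P[n])=\Hom(P,P[n])=0$ for $n\neq0$.

(2) The functor $L$ is bijective on $\Hom(Q,W)$ by \ref{domain}(1). It is bijective on $\Hom(\tau^{-1}P,Q)$, since this space and $\T(T[-(d-1)],LQ)$ both vanish. It is bijective on $\End(\tau^{-1}P)$ by \ref{serre}, since it is so on $\End(P)$.

(3) Take a minimal projective resolution $0\to R_1\to R_0\to M\to0$. From $\Hom(Q,M)=0$ we get $R_0\in\add P$. Then $\Hom(Q,R_1)\subset\Hom(Q,R_0)=0$, so $R_1\in\add P$ as well. Since $\Ext^1_H(M,P)=0$ by \eqref{dual}, the resolution splits and $M\in\add P$. Now $\Hom(\tau^{-1}P,M[1])\simeq D\Hom(M,P)\neq0$.
\end{proof}

By \ref{refl}(2), the action of $H$ on $X[-1]$ transports to an isomorphism $H\simeq\End(W)$, for which $LW\simeq X[-1]$ is equivariant. Applying \ref{lift}(1) over $H$, we regard $W$ as an object of $\D(H^e)$. Then \ref{lift}(2) gives
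\begin{equation}\label{shift}
W\lotimes_HX\simeq X[-1]\quad\text{in }\D(H^\op\otimes\B).
\end{equation}

\begin{Prop}\label{AR}
The functor $\Phi=-\lotimes_HW$ is an autoequivalence of $\D^b(\md H)$, and there is an isomorphism $W^{\lotimes_H(d-1)}\simeq\RHom_H(DH,H)[1]$ in $\D(H^e)$.
\end{Prop}
\begin{proof}
By \ref{refl}(1)(2), $\Phi$ is bijective on $\Hom(H,H[n])$ for all $n$, so it is fully faithful. By \ref{refl}(3) its right adjoint $\RHom_H(W,-)$ kills no non-zero module, hence no non-zero complex. Thus the counit has zero cone, and $\Phi$ is an equivalence. In particular $\Phi$ commutes with $\tau$.

The idempotent of $H$ given by $T[-i]$ acts on $W$ as the projection to $P_{i+1}$. So $\Phi P_i\simeq P_{i+1}$ for $0\leq i\leq d-2$, and
\[ \Phi^{d-1}P_i\simeq\Phi^i\Phi^{d-1}P\simeq\Phi^i\tau^{-1}P\simeq\tau^{-1}P_i. \]
Consider $E=W^{\lotimes_H(d-1)}\lotimes_HDH[-1]\in\D(H^e)$. As a complex of right modules it is $\tau\Phi^{d-1}H\simeq H$, so $E$ is a bimodule concentrated in degree $0$. On the other hand $E\lotimes_HX\simeq X$ in $\D(H^\op\otimes\B)$, by \ref{serre} and \eqref{shift}. By \ref{domain}(1) and the naturality of $\eta$, we obtain bimodule isomorphisms $E\simeq FLE\simeq FX=H$. Hence $W^{\lotimes_H(d-1)}$ is the inverse of $DH[-1]$, as claimed.
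\end{proof}

\subsection{The structure theorem}
We can now prove \ref{main}, and with it \ref{known}.

\begin{Thm}\label{root}
Let $\T$, $X$ and $H$ be as at the beginning of this section.
\begin{enumerate}
\item The complex $W$ is a two-sided tilting complex with $W^{\lotimes_H(d-1)}\simeq\RHom_H(DH,H)[1]$.
\item The orbit category $\D^b(\md H)/-\lotimes_HW[1]$ is equivalent to its triangulated hull, and $L$ induces a triangle equivalence
\[ \D^b(\md H)/-\lotimes_HW[1]\xrightarrow{\ \simeq\ }\T. \]
\item If $H$ is $1$-representation infinite, then $W\simeq\T(X,X[-1])$ and $\RHom_H(DH,H)[1]\simeq\Ext^1_H(DH,H)$ in $\D(H^e)$.
\end{enumerate}
\end{Thm}
\begin{proof}
Part (1) is \ref{AR}.

(2) Let $V$ be a bounded complex over $\proj H^e$ representing $W[1]$, and define $G$, $\C$ and $\pi$ as in Section 2. By \eqref{shift} and \ref{descent}, there is a triangle functor $\overline L\colon\C\to\T$ with $\overline L\pi\simeq L$. We claim that $\overline L$ is fully faithful. Since $L$ is dense by \ref{domain}(2), the claim implies that $\overline L$ is an equivalence and that $\pi$ is dense, which proves (2).

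As $\C=\thick\pi H$, it suffices to show that the map
\begin{equation}\label{ff}
\overline L\colon\C(\pi H,\pi N)\to\T(X,LN)
\end{equation}
is bijective for each indecomposable $N\in\D^b(\md H)$. Such an $N$ has cohomology in a single degree, which we call $\deg N$. The cohomology of $W[1]$ lies in negative degrees, so $\deg G^nN$ is strictly decreasing in $n$. Using $\pi G\simeq\pi$, we may therefore assume that
\[ \deg N\leq0<\deg G^{-1}N. \]
Then $\Hom(H,G^nN)=0$ for all $n\neq0$, and by \eqref{orbit} the map \eqref{ff} is $\eta_N$. In view of \ref{domain}(1), it remains to check that $N\in\F$. Write $N=M[j]$ with $M$ a module and $j\geq0$. For $i<j$ we have
\[ \Hom(W,M[i])=\Hom(GH,N[i+1-j])=\rH^{i+1-j}(G^{-1}N)=0. \]
By \ref{refl}(3), either $j=0$, or $j=1$ and $M\in\add P$. In both cases $N\in\F$.

(3) A connected hereditary algebra of infinite representation type has no non-zero projective-injective module \cite[VIII.1]{ARS}. So $\tau^{-1}H=\RHom_H(DH,H)[1]$ and $W$ are concentrated in degree $0$. The former is then $\Ext^1_H(DH,H)$. For the latter, \ref{domain}(1) and \eqref{shift} give bimodule isomorphisms $W\simeq FLW\simeq\T(X,X[-1])$.
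\end{proof}

For $d=2$, part (1) says that $-\lotimes_HW=\tau^{-1}$, and we recover the theorem of Keller--Reiten for cluster tilting objects, Dynkin types included. We close with an example showing that outside the setting of \ref{known} one cannot always replace $W$ by $U$.

\begin{Ex}
Let $\T=\D^b(\md k)/[d]$ and $T=k$. Then $H=k^{d-1}$, and $U=\T(X,X[-1])$ has dimension $d-2$, so it is not an invertible bimodule. Here $\tau^{-1}=[1]$ and $W=Q\oplus P[1]$. The functor $-\lotimes_HW$ permutes the $d-1$ factors of $\D^b(\md H)$ cyclically and shifts one of them by $[1]$.
\end{Ex}

\end{document}
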